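\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}

\title{\bfseries A Short Proof of the \(n\)-Valued Abel Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kornev recently proved that a one-dimensional formal \(n\)-valued group over an
integral domain containing \(\Q\) is strongly isomorphic to a diagonal of a
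cyclic elementary law. His proof first obtains commutativity from the
Schur--Amitsur centralizer theorem and then uses Kholodov's theory of
generators. We give a short proof that needs neither. Each branch \(z\) of the
law satisfies an ordinary differential equation
\(a(z)=a(y)(\partial_yz)^m\), and one integration gives the classification
together with the explicit logarithm. Commutativity of formal laws over reduced
\(\Q\)-algebras and of algebraic \(n\)-valued monoids on \(\Pp^1\) follows.
Beyond basic commutative algebra, we use only the Newton--Puiseux theorem.
\end{abstract}

\section{Introduction}

Abel \cite{Abel} showed how to turn an associative law \(F(x,y)\) into addition
by a change of coordinate. For a formal group law over a \(\Q\)-algebra the
method takes two lines \cite{Haz}. By associativity, the series
\(a(t)=\partial_yF(t,0)\) satisfies
\begin{equation}\label{eq:classical}
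 a(z)=a(y)\,\partial_yz,\qquad z=F(x,y).
\end{equation}
Separating the variables, one finds \(g(z)=g(x)+g(y)\), where
\(g=\int\mathrm dt/a(t)\). Commutativity is a consequence of this formula and
plays no part in its proof.

In an \(n\)-valued law, a notion due to Buchstaber and Novikov \cite{BN}, the
product \(x*y=[z_1,\ldots,z_n]\) is the multiset of roots of a monic polynomial
\(P(Z;x,y)\) of degree \(n\). The model example is the cyclic elementary law
\(\mathbb G_m\), given by
\[
 p_m(Z;x,y)=\prod_{\lambda^m=1}\Bigl(Z-\bigl(x^{1/m}+\lambda y^{1/m}\bigr)^m\Bigr)
 \in\mathbb Z[Z,x,y].
\]
Its \(d\)-fold diagonal is the law \(p_m^d\). Buchstaber \cite{Buc} classified
two-valued formal groups over \(\Q\)-algebras by means of generalized
translations. Kholodov \cite{Kho} developed this method for commutative
\(n\)-valued laws and treated small values of \(n\). He conjectured that the
diagonals \(p_m^{n/m}\) exhaust the \emph{elementary} laws, those for which
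\(P\) is homogeneous. Kornev \cite{Kor} settled the conjecture over integral
domains and proved the three theorems below. The purpose of this paper is to
give them a simpler proof. The terminology is recalled in
Section~\ref{sec:definitions}.

\begin{theorem}[Commutativity on \(\Pp^1\)]\label{thm:algebraic}
Over a field of characteristic zero, an associative algebraic \(n\)-valued
multiplication on \(\Pp^1\) that has a strong two-sided unit is commutative.
\end{theorem}

\begin{theorem}[Commutativity of formal laws]\label{thm:formal}
Let \(P\) be an associative formal \(n\)-valued law with a strong two-sided
unit over a commutative \(\Q\)-algebra \(R\). Every coefficient of
\(P(Z;x,y)-P(Z;y,x)\) is nilpotent. In particular, \(P\) is commutative if
\(R\) is reduced.
\end{theorem}

\begin{theorem}[Classification over an integral domain]\label{thm:classification}
In the setting of Theorem~\ref{thm:formal}, assume that \(R\) is an integral
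domain. Let \(m\) be the order of the generator of \(P\), and let \(a(t)\) be
its top coefficient.
\begin{enumerate}
\item[\textup{(i)}] We have \(a(t)=\frac{m^m}{m!}t^{m-1}A(t)\) with
\(A\in1+tR[[t]]\). If \(A^{-1/m}=\sum_j\gamma_jt^j\), then
\(H=\sum_j\gamma_jt^j/(1+mj)\) is the only power series solution of
\(H+mtH'=A^{-1/m}\), and
\[
 B(t):=tH(t)^m=\frac1{m!}\Bigl(\int_0^ta(u)^{-1/m}\dd u\Bigr)^m\in t+t^2R[[t]].
\]
\item[\textup{(ii)}] The number \(d=n/m\) is an integer. Let \(E\) be the
compositional inverse of \(B\). Then \(P\) has exactly \(m\) distinct roots,
\[
 E\Bigl(\bigl(B(x)^{1/m}+\lambda B(y)^{1/m}\bigr)^m\Bigr),\qquad\lambda^m=1,
\]
each of multiplicity \(d\). Thus \(\Disc_ZP\ne0\) exactly when \(m=n\). The
series \(B\) is a strong isomorphism over \(R\) from \(P\) to \(p_m^d\):
\begin{equation}\label{eq:main}
 \prod_{\nu=1}^n\bigl(W-B(z_\nu)\bigr)=p_m\bigl(W;B(x),B(y)\bigr)^d.
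\end{equation}
\item[\textup{(iii)}] No divisor \(l\ne m\) of \(n\) gives a law \(p_l^{n/l}\)
strongly isomorphic to \(P\).
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:elementary}
Over such a domain, the strong-isomorphism classes of these laws correspond
bijectively to the positive divisors of \(n\). Every elementary law equals
\(p_m^{n/m}\) for exactly one divisor \(m\).
\end{corollary}

In \cite{Kor}, commutativity is proved first, using the Schur--Amitsur theorem
on centralizers of differential operators \cite{Ami}. This makes four results
of \cite{Kho} available: the finite order of the generator, its translation
equation, a lower bound for the vanishing orders of its coefficients, and the
computation of the generator of \(\mathbb G_m\). The translation equation leads
to the partial differential equation
\(a(x)(\partial_xz)^m=a(y)(\partial_yz)^m\), which is then reduced to a
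transport equation.

We use instead the direct analogue of \eqref{eq:classical},
\begin{equation}\label{eq:abel}
 a(z)=a(y)\,(\partial_yz)^m .
\end{equation}
Its proof does not require commutativity. Since \(x\) is only a parameter, it
integrates at once to \(g(z)=g(x)+\lambda g(y)\) with \(\lambda^m=1\). The
lowest term of the single power sum \(\sum_\nu(z_\nu-x)^m\) then gives both the
vanishing order of \(a\) and the constant \(m^m/m!\). For a monoid on
\(\Pp^1\), the integrated equation also shows that the law has a power series
expansion at the unit, so no separate theory is needed in that case.

Several ideas are retained from earlier work. The translation, its generator,
and the invariance of the generator go back in this setting to
\cite{Buc,Kho}. From \cite{Kor} we take the idea of reading a top-order
identity on each branch separately, the comparison of Puiseux orders, the
ramified coordinate \(g\), and the use of roots of unity to equalize
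multiplicities. No result of these papers is assumed.

Section~\ref{sec:definitions} sets up the notation. Equation \eqref{eq:abel}
is derived and integrated in Section~\ref{sec:auxiliary}. We prove the
classification in Section~\ref{sec:proof} and deduce the two commutativity
theorems in Section~\ref{sec:commutativity}. The last section comments on the
role of the left unit.

\section{Definitions and constructions}\label{sec:definitions}

\subsection*{Formal and algebraic laws}

We follow the conventions of \cite{Kor}. Consider a polynomial
\[
 P(Z;x,y)=Z^n-\theta_1(x,y)Z^{n-1}+\cdots+(-1)^n\theta_n(x,y),
\]
and write \(x*y=[z_1,\ldots,z_n]\) for its roots. The \emph{strong two-sided
unit} and \emph{associativity} conditions are
\begin{gather}
 P(Z;x,0)=(Z-x)^n,\qquad P(Z;0,y)=(Z-y)^n,\label{eq:unit}\\
 \prod_{u\in x*y}P(W;u,s)=\prod_{v\in y*s}P(W;x,v).\label{eq:assoc}
\end{gather}
From now on both conditions are included in the word ``law''.

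For a \emph{formal law} over \(R\), the \(\theta_i\) lie in \(R[[x,y]]\). A
symmetric power series in the roots is a series \(G(e_1,\ldots,e_n)\) in their
elementary symmetric functions. Its value is defined to be
\(G(\theta_1,\ldots,\theta_n)\), which makes sense because
\(\theta_i(0,0)=0\). A \emph{strong isomorphism} from \(P\) to a law \(Q\) is a
series \(B\in t+t^2R[[t]]\) with \(\prod_\nu(W-B(z_\nu))=Q(W;B(x),B(y))\).

An \emph{algebraic law} over a field \(K\) is an associative rational map
\(\Pp^1\times\Pp^1\dashrightarrow\Sym^n\Pp^1\) with a strong unit
\(e\in\Pp^1(K)\). This means that \(x*e\) and \(e*x\) are defined for generic
\(x\) and are both equal to \([x,\ldots,x]\). Take a coordinate in which
\(e=0\). The law is then given by a polynomial \(P\) satisfying
\eqref{eq:unit} and \eqref{eq:assoc}, where the \(\theta_i\in K(x,y)\) have
denominators divisible by neither \(x\) nor \(y\). They are not assumed to be
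regular at \((0,0)\).

\subsection*{Branches}

Until the end of Section~\ref{sec:auxiliary}, \(P\) is either a formal law
over a domain \(R\supset\Q\) with fraction field \(K\), or an algebraic law
over a field \(K\) of characteristic zero. The Newton--Puiseux theorem states
that if a field \(k\) of characteristic zero is algebraically closed, then so
is \(\bigcup_Nk((t^{1/N}))\) \cite[Chap.~IV, \S2, Prop.~8]{Ser}. Hence the
fields
\[
 L=\bigcup_N\overline K((x^{1/N})),\qquad
 \Omega=\bigcup_NL((y^{1/N}))
\]
are algebraically closed. Orders and constant terms in \(\Omega\) refer to the
variable \(y\). The derivation \(\partial_y\) acts on \(\Omega\) termwise, and
its kernel is \(L\).

The polynomial \(P\in L[[y]][Z]\) is monic and reduces to \((Z-x)^n\) at
\(y=0\). Its roots in \(\Omega\), which we call \emph{branches}, therefore have
the form \(z=x+\delta\) with \(\ord\delta>0\). For a Puiseux series \(f(t)\)
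over \(\overline K\), put
\begin{equation}\label{eq:taylor}
 f(z)=\sum_{i\ge0}\frac{f^{(i)}(x)}{i!}\,\delta^i\in\Omega .
\end{equation}
By the Leibniz rule, \(f\mapsto f(z)\) is a homomorphism of
\(\overline K\)-algebras sending \(t\) to \(z\). In particular, it is the usual
substitution on rational functions. The constant term of \(f(z)\) is \(f(x)\),
and \(\partial_y(f(z))=f'(z)\,\partial_yz\). We check that \eqref{eq:taylor}
also agrees with the usual substitutions in power series.

\begin{lemma}[Compatibility of substitutions]\label{lem:substitution}
\textup{(i)} For a formal law, the value of a symmetric series may be computed
by substituting the branches through Taylor's formula.

\textup{(ii)} Let \(B\in tK[[t]]\), and suppose that \(h=B(z)\) lies in the
subring \(S=\overline K[[x^{1/m},y^{1/m}]]\) of \(\Omega\), for some \(m\ge1\).
Then \((\varphi\circ B)(z)=\varphi(h)\) for all \(\varphi\in K[[t]]\), where
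the right side is ordinary substitution in \(S\).
\end{lemma}

\begin{proof}
(i) Taylor expansion at \(Z_1=\cdots=Z_n=x\) defines a \(K[[x,y]]\)-algebra
homomorphism \(K[[x,y,Z_1,\ldots,Z_n]]\to\Omega\) with \(Z_\nu\mapsto z_\nu\).
It kills the elements \(e_i-\theta_i\), and \(G(e)-G(\theta)\) belongs to the
ideal they generate.

(ii) We have \(h-B(x)\in y^{1/m}S\), and both sides equal
\(\sum_i\varphi^{(i)}(B(x))\,(h-B(x))^i/i!\).
\end{proof}

\subsection*{Translations and the generator}

Let \(\mathcal F\) be \(R[[t]]\) in the formal case and \(K(t)\) in the
algebraic case. The normalized power sums
\[
 \sigma_i(x,y)=\frac1{n\,i!}\sum_{\nu=1}^n(z_\nu-x)^i
\]
are polynomials over \(\Q\) in \(x,\theta_1,\ldots,\theta_n\). For \(i\ge1\)
their orders are positive, and they tend to infinity with \(i\). By
\eqref{eq:taylor}, the \emph{translation} of \(f\in\mathcal F\) has the
expansion
\begin{equation}\label{eq:translation}
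 (\cT f)(x,y):=\frac1n\sum_{\nu=1}^nf(z_\nu)
 =f(x)+\sum_{i\ge1}\sigma_i(x,y)f^{(i)}(x)
 =f(x)+\sum_{k\ge1}y^k(D_kf)(x).
\end{equation}
Here \(D_k=\sum_{i\ge1}\bigl([y^k]\sigma_i(t,y)\bigr)\partial_t^i\) is a
differential operator of finite order with coefficients in \(\mathcal F\). The
\emph{generator} of the law is \(D_1\).

The second identity in \eqref{eq:unit} gives \(\sigma_1(0,y)=y\). Consequently,
\begin{equation}\label{eq:nonzero}
 D_k\ne0\ \text{for some }k\ge1,\qquad\text{and}\qquad
 D_1\ne0\ \text{if }\theta_1\in K[[x,y]].
\end{equation}

\section{Auxiliary results for the classification}\label{sec:auxiliary}

Fix \(k\ge1\) with \(D=D_k\ne0\). Let \(m\ge1\) be the order of \(D\), and let
\(a(t)\ne0\) be the coefficient of \(\partial_t^m\) in it.

\begin{proposition}[Abel's equation for a branch]\label{prop:abel}
Every branch \(z\) satisfies \(a(z)=a(y)(\partial_yz)^m\).
\end{proposition}

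\begin{proof}
Let \(f=t^j\) with \(j\ge0\). The coefficient of \(W^{-j-1}\) in
\(\partial_W\log P(W;x,y)\) is \(n(\cT f)(x,y)\). The logarithmic derivative of
\eqref{eq:assoc} therefore gives
\[
 \sum_{u\in x*y}(\cT f)(u,s)=\sum_{v\in y*s}(\cT f)(x,v).
\]
Take the coefficient of \(s^k\), applying \eqref{eq:translation} to \(f\) on
the left and to \((\cT f)(x,\cdot)\), with \(x\) adjoined to the constants, on
the right. If \(D^{(y)}\) denotes \(D\) acting in the variable \(y\), the
result is
\begin{equation}\label{eq:invariance}
 \sum_\nu(Df)(z_\nu)=n\,D^{(y)}(\cT f)(x,y)=\sum_\nu D^{(y)}\bigl(f(z_\nu)\bigr).
\end{equation}
By the chain rule, the difference of the two outer expressions is
\[
 \ell(f)=\sum_{\nu=1}^n\sum_{i=1}^mc_{\nu,i}\,f^{(i)}(z_\nu),
 \qquad c_{\nu,m}=a(z_\nu)-a(y)(\partial_yz_\nu)^m,
\]
where the \(c_{\nu,i}\in\Omega\) do not depend on \(f\). This formula defines
an \(\Omega\)-linear functional on \(\Omega[t]\). It vanishes on all monomials
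by \eqref{eq:invariance}, so it is zero. Given a branch \(z\) of multiplicity
\(d\), evaluate \(\ell\) on \(f=(t-z)^m\prod_{z_\nu\ne z}(t-z_\nu)^{m+1}\).
Only the terms with \(z_\nu=z\) and \(i=m\) survive:
\[
 0=d\,m!\,\bigl(a(z)-a(y)(\partial_yz)^m\bigr)\prod_{z_\nu\ne z}(z-z_\nu)^{m+1}.
 \qedhere
\]
\end{proof}

Write \(a(t)=c\,t^{m-p}A(t)\) with \(c\in K^\times\), \(p\in\mathbb Z\) and
\(A\in1+tK[[t]]\). Let \(A^{-1/m}=\sum_j\gamma_jt^j\), where \(\gamma_0=1\).

\begin{proposition}[Integration]\label{prop:integration}
We have \(p\ge1\). The series
\begin{equation}\label{eq:g}
 g(t)=t^{p/m}H(t),\qquad H(t)=\sum_{j\ge0}\frac{p\,\gamma_j}{p+mj}\,t^j,
\end{equation}
satisfies \(a(t)g'(t)^m=\kappa\), where \(\kappa=c(p/m)^m\). For every branch
\(z\) there is \(\lambda\in\overline K\) with \(\lambda^m=1\) and
\begin{equation}\label{eq:addition}
 g(z)=g(x)+\lambda g(y).
\end{equation}
\end{proposition}

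\begin{proof}
The constant term of \(a(z)\) is \(a(x)\ne0\), and \(\ord\partial_yz>-1\).
Comparing orders in Proposition~\ref{prop:abel}, we get \(0>(m-p)-m\), that is,
\(p\ge1\). Termwise differentiation gives \(g'=\frac pm\,t^{p/m-1}A^{-1/m}\),
so \(a\,(g')^m=\kappa\). Using Proposition~\ref{prop:abel} again, we obtain
\[
 \bigl(\partial_y(g(z))\bigr)^m=\frac{\kappa\,(\partial_yz)^m}{a(z)}
 =\frac{\kappa}{a(y)}=g'(y)^m.
\]
Since \(\Omega\) is a field, \(\partial_y(g(z))=\lambda g'(y)\) for an \(m\)-th
root of unity \(\lambda\). Thus \(g(z)-\lambda g(y)\) equals its constant term,
which is \(g(x)\).
\end{proof}

For the rest of the paper, put
\[
 S=\overline K[[x^{1/m},y^{1/m}]],\qquad B=g^m=t^pH^m\in tK[[t]],\qquad
 h_\lambda=\bigl(g(x)+\lambda g(y)\bigr)^m\in S.
\]
By \eqref{eq:addition}, every branch satisfies \(B(z)=h_\lambda\) for some
\(m\)-th root of unity \(\lambda\).

\section{Proof of the classification}\label{sec:proof}

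Let \(P\) be as in Theorem~\ref{thm:classification}. By \eqref{eq:nonzero}, we
may apply Section~\ref{sec:auxiliary} to the generator \(D=D_1\).

\subsection*{Step 1: one power sum determines the top coefficient}

Let \(z=x+\delta\) be a branch, and let dots denote terms of higher order in
\(y\). Equation \eqref{eq:addition} reads
\(g'(x)\delta+\cdots=\lambda y^{p/m}+\cdots\). Hence
\(\delta^m=g'(x)^{-m}y^p+\cdots\), and this lowest term is the same for all
branches. Since \(g'(x)^{-m}=a(x)/\kappa\), summation gives
\[
 \sigma_m(x,y)=\frac{a(x)}{m!\,\kappa}\,y^p+\cdots,\qquad p\ge1.
\]
But the coefficient of \(y\) in \(\sigma_m\) is \(a(x)\ne0\), by the definition
of \(D_1\). Therefore \(p=1\) and \(\kappa=1/m!\), so \(c=m^m/m!\).

As \(a\in R[[t]]\) and \(\Q\subset R\), the series \(A\), \(H\), \(B=tH^m\) and
\(E=B^{-1}\) all have coefficients in \(R\). Comparison of coefficients shows
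that \(H\) is the only solution of \(H+mtH'=A^{-1/m}\). The identity
\(m!\,a\,(g')^m=1\) gives the integral formula for \(B=g^m\). This proves (i).

\subsection*{Step 2: all roots of unity occur equally often}

Lemma~\ref{lem:substitution}(ii), with \(\varphi=E\), shows that a branch with
\(B(z)=h_\lambda\) equals \(E(h_\lambda)\in S\). The \(m\) elements
\(h_\lambda\) are distinct, because the coefficient of \(y^{1/m}\) in
\(h_\lambda\) is \(m\lambda g(x)^{m-1}\). Since \(E\) is invertible, the
\(E(h_\lambda)\) are distinct too. If \(\omega^m=1\), the automorphism
\(y^{1/m}\mapsto\omega y^{1/m}\) of \(S\) fixes \(P\) and sends
\(E(h_\lambda)\) to \(E(h_{\omega\lambda})\). All \(E(h_\lambda)\) are
therefore roots of \(P\) of the same multiplicity \(d\):
\begin{equation}\label{eq:factorization}
 P(Z;x,y)=\prod_{\lambda^m=1}\bigl(Z-E(h_\lambda)\bigr)^d,\qquad n=md.
\end{equation}
It follows that
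\[
 \prod_\nu\bigl(W-B(z_\nu)\bigr)=\prod_{\lambda^m=1}(W-h_\lambda)^d
 =p_m\bigl(W;B(x),B(y)\bigr)^d.
\]
By Lemma~\ref{lem:substitution}(i), this is the identity \eqref{eq:main} in
\(R[[x,y]][W]\subset\Omega[W]\). This proves (ii).

Finally, let \(C\) be a strong isomorphism from \(P\) to \(p_l^{n/l}\). The
polynomial \(\prod_\nu(W-C(z_\nu))\) has exactly \(m\) distinct roots
\(C(E(h_\lambda))\). The polynomial \(p_l(W;C(x),C(y))\) has exactly \(l\),
distinguished by their coefficients of \(y^{1/l}\). Hence \(l=m\), which proves
(iii). \qed

\begin{proof}[Proof of Corollary~\ref{cor:elementary}]
Each \(p_m^{n/m}\) is a law: the unit identities are clear, and both
bracketings give the values \((x^{1/m}+\lambda y^{1/m}+\omega s^{1/m})^m\),
where \(\lambda^m=\omega^m=1\), each \((n/m)^2\) times. The first assertion now
follows from (ii) and (iii). If \(P\) is homogeneous, then \(\sigma_m\) is
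homogeneous of degree \(m\). So \(a\) is a multiple of \(t^{m-1}\), whence
\(A=1\) and \(B=t\).
\end{proof}

\section{Commutativity}\label{sec:commutativity}

The automorphism of \(S\) that exchanges \(x^{1/m}\) and \(y^{1/m}\) sends
\(h_\lambda\) to \(h_{1/\lambda}\). Thus every law of the form
\eqref{eq:factorization} is commutative.

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
As in \cite{Kor}, reduce \(P\) modulo a prime ideal \(\mathfrak p\). The result
is a law over the domain \(R/\mathfrak p\supset\Q\), so it is commutative by
\eqref{eq:factorization}. The coefficients of \(P(Z;x,y)-P(Z;y,x)\) therefore
lie in every prime ideal and are nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
We first show that \(\theta_i\in K[[x,y]]\) for all \(i\). By
\eqref{eq:nonzero}, Section~\ref{sec:auxiliary} applies to some \(D_k\). The
corresponding series \(B\in K[[t]]\) vanishes to order \(p\ge1\). Every
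nonnegative integer is the order of exactly one product \(t^iB^j\) with
\(0\le i<p\) and \(j\ge0\). Hence we can write
\(t^p=\sum_{i<p}\varphi_i(B(t))\,t^i\) with \(\varphi_i\in K[[t]]\).
Substituting a branch \(z\) and using Lemma~\ref{lem:substitution}(ii), we get
\[
 z^p=\sum_{i=0}^{p-1}\varphi_i(h_\lambda)\,z^i,\qquad\varphi_i(h_\lambda)\in S.
\]
Thus all branches are integral over \(S\), and so are their elementary
symmetric functions \(\theta_i\in K(x,y)\subset\Frac S\). The power series ring
\(S\) is integrally closed. Consequently,
\[
 \theta_i\in S\cap K((x))((y))=K[[x,y]].
\]

Now \eqref{eq:nonzero} gives \(D_1\ne0\). Steps 1 and 2 of
Section~\ref{sec:proof} use associativity only through
Proposition~\ref{prop:integration} for \(D_1\), and that proposition holds for
algebraic laws. They therefore apply with \(R=K\). So \(P\) has the form
\eqref{eq:factorization} and is symmetric in \(x\) and \(y\).
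\end{proof}

\section{On one-sided units}

In the proof of Theorem~\ref{thm:classification}, the identity
\(P(Z;0,y)=(Z-y)^n\) served only to ensure that \(D_1\ne0\). The theorem
therefore holds for every associative formal multiplication over \(R\) with a
strong right unit and a nonzero generator. The last condition cannot be
omitted. The noncommutative multiplication \(x*y=[x+y,x-y]\) considered in
\cite{Kor} has a strong right unit, with \(D_1=0\) and
\(D_2=\frac12\partial_t^2\). For \(D_2\), Proposition~\ref{prop:integration}
gives \(m=p=2\) and \(g(t)=t\), and \eqref{eq:addition} recovers the two
branches \(x\pm y\).

\begin{thebibliography}{Kho82}

\bibitem[Abe26]{Abel}
N.~H. Abel, \emph{Untersuchung der Functionen zweier unabh\"angig
ver\"anderlichen Gr\"o\ss en \(x\) und \(y\), wie \(f(x,y)\), welche die
Eigenschaft haben, da\ss{} \(f(z,f(x,y))\) eine symmetrische Function von
\(z\), \(x\) und \(y\) ist}, J. Reine Angew. Math. \textbf{1} (1826), 11--15.

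\bibitem[Ami58]{Ami}
S.~A. Amitsur, \emph{Commutative linear differential operators}, Pacific J.
Math. \textbf{8} (1958), 1--10.

\bibitem[Buc75]{Buc}
V.~M. Buchstaber, \emph{Two-valued formal groups. Algebraic theory and
applications to cobordism.~I}, Math. USSR-Izv. \textbf{9}:5 (1975), 987--1006.

\bibitem[BN71]{BN}
V.~M. Buchstaber and S.~P. Novikov, \emph{Formal groups, power systems and
Adams operators}, Math. USSR-Sb. \textbf{13} (1971), 80--116.

\bibitem[Haz78]{Haz}
M.~Hazewinkel, \emph{Formal Groups and Applications}, Academic Press, New York,
1978.

\bibitem[Kho82]{Kho}
A.~N. Kholodov, \emph{Algebraic theory of multi-valued formal groups}, Math.
USSR-Sb. \textbf{42}:2 (1982), 265--285.

\bibitem[Kor26]{Kor}
M.~Kornev, \emph{\(n\)-Valued Analogue of Abel's Theorem}, arXiv:2610.14044
(2026).

\bibitem[Ser79]{Ser}
J.-P. Serre, \emph{Local Fields}, Graduate Texts in Mathematics 67, Springer,
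New York, 1979.

\end{thebibliography}

\end{document}
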